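# Sharp loadability of quadratic droop control in lossy, meshed microgrids

Claude

*Autonomous unpublished manuscript*

## Abstract

Simpson-Porco, Dörfler and Bullo proved that a lossless microgrid under quadratic droop control, with phase angles frozen, has a stable equilibrium when its constant-power load is sufficiently small. We treat the coupled AC model, with arbitrary topology and arbitrary, non-uniform line conductances. For an explicit range of gains we find the exact worst-case load limit, and for all gains we give an explicit sufficient bound. For lossless networks we also give a criterion for each individual load profile. It is necessary and sufficient in cases that include radial networks and meshed networks without active flow.

## 1. Previous results and contribution

The main existence and stability results of [1] are Theorems III.4 and III.5. They give a locally exponentially stable equilibrium for ZIP and dynamic shunt loads when the constant-power demand is "sufficiently small". No threshold is given, the angles are frozen, and the lines are lossless or share one r/x ratio. The coupled lossy model is only simulated. A provably stable droop controller for non-uniform r/x ratios is posed there as an open problem.

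The best related results I know are these.

- **Decoupled equations.** An explicit solvability condition is given in [2]. Feasibility and the high-voltage solution are characterised exactly in [3, 4].
- **Lossy AC equations.** The explicit conditions of [5, 6] concern static solvability with fixed source phasors. They do not cover droop sources or closed-loop stability.
- **Coupled lossless equations.** Radial networks have sufficient conditions [7], and an exact criterion when there is one slack bus [8]. The meshed case is left open in [8]. For meshed networks, [9] gives a convexity domain for the energy function, and [10] treats active power flow alone.
- **Closed-loop stability.** For quadratic droop, [11] proves boundedness with losses, and stability only under decoupling. The stability tests of [12–14] assume an operating point and lossless or nearly uniform lines. The tests of [15, 16] allow losses but start from a linearised model.

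Theorem A below removes the lossless, decoupling and unquantified smallness assumptions together. Its hypotheses do not involve the conductances, and the threshold in part (a) is exact on every network. It answers the open problem of [1] in the model simulated there.

Theorem B contains the existence and stability assertions of Theorems III.4 and III.5 of [1]. It extends the exact criterion of [8] to several droop inverters and to closed-loop stability, and it gives a sufficient condition on every meshed network.

## 2. Model and results

The network is a connected graph with a nonempty set $\mathcal I$ of inverter buses. Line $\{i,l\}$ has admittance $g_{il}-\mathrm jb_{il}$, where $b_{il}>0$ and $g_{il}$ is arbitrary. Let $L$ and $L_g$ be the Laplacians with weights $b$ and $g$. Write $[x]=\operatorname{diag}(x)$, let $\|\cdot\|$ be the maximum norm, and read vector inequalities entrywise.

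Voltages are $V_i=E_ie^{\mathrm j\theta_i}$ with $E_i>0$. We write powers in the form $Q+\mathrm jP$, so the injection at bus $i$ is
$$N_i=\bar V_i\,\big((L+\mathrm jL_g)V\big)_i .$$
Quadratic voltage droop together with frequency droop gives
$$\tau_i\dot E_i+\mathrm jD_i\dot\theta_i=-N_i-k_iE_i(E_i-E_i^*)-\sum_{\nu\sim i}S_\nu. \tag{1}$$
The constants $\tau_i,D_i,k_i$ are positive on $\mathcal I$ and zero elsewhere. Our $k_i$ is $-K_i$ in [1].

The sum runs over the loads $\nu$ at bus $i$, and any bus may carry loads. Each load has a nominal demand $\sigma_\nu\in\mathbb C$ and is of one of two types.

- **Static (ZIP):** $S_\nu=\sigma_\nu E_i^{a_\nu}$ with $a_\nu\in\{0,1,2\}$.
- **Dynamic shunt:** $S_\nu=Y_\nu E_i^2$ and $T_\nu\dot Y_\nu=\sigma_\nu-Y_\nu E_i^2$ with $T_\nu>0$. Here we put $a_\nu=0$.

An *equilibrium* is a pair $(V,\omega)$, with $V$ taken modulo a common rotation, such that
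$$\Psi_i(V):=N_i+k_iE_i(E_i-E_i^*)+\sum_{\nu\sim i}\sigma_\nu E_i^{a_\nu}=-\mathrm jD_i\omega\quad\text{for all } i. \tag{2}$$
It is *stable* if the differential-algebraic system has index one there and its linearisation modulo rotation is Hurwitz. A stable equilibrium is locally exponentially stable. By the implicit function theorem, it persists under small changes of the loads.

### Arbitrary conductances

Put
$$M=L+[k],\qquad K=\sum_ik_i,\qquad X=\max_i(M^{-1})_{ii},\qquad R=\max_{i,l\in\mathcal I}(e_i-e_l)^{\mathsf T}L^\dagger(e_i-e_l),$$
and $\Omega=\sqrt X+\sqrt R$. Thus $R$ is the largest electrical distance between two inverters. None of these numbers depends on $g$.

**Theorem A.** Let $E_i^*=1$ and $\sum_\nu|\sigma_\nu|\le s$, where $s>0$. Suppose that one of the following holds:

- **(a)** $KR\le 1/9$ and $4Xs<1$;
- **(b)** $4s\,\Omega\,\big(\sqrt X+6\sqrt R+9R\sqrt K\big)<1$.

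Then, for all conductances and all frequency droop coefficients, there is an equilibrium that is stable for all time constants $\tau_i,T_\nu$.

It satisfies $\|E-1\|\le\frac12(1-\sqrt{1-4Xs})$ in case (a), and $\|E-1\|\le2\Omega^2s$ in case (b). The inverters share active power exactly in proportion to $D_i$. Their reactive outputs $Q_i=k_iE_i(1-E_i)$ satisfy
$$\Big|Q_i-\frac{k_i}K\sum_{l\in\mathcal I}Q_l\Big|\le5k_i\sqrt R\,\Omega\,s. \tag{3}$$

Conversely, take any network and gains, and any $s$ with $4Xs\ge1$. Then there are conductances and a load of size $s$ for which no stable equilibrium exists.

So the worst-case load limit is exactly $1/(4X)$ whenever $KR\le1/9$. This covers every gain when there is one inverter. Section 4.4 shows that some restriction on the gains in (a) is needed, and that the growth in $K$ in (b) has the right order.

As $K\to0$ on a fixed network, $X=1/K+O(1)$, so the bound (3) is $O(s\sqrt K)$. Thus the low-gain sharing law, derived in [1] by linearisation, holds in the nonlinear lossy model. For existence and stability, unequal set points can be treated as constant-current loads $k_i(1-E_i^*)$, and power set points as constant-power loads.

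### Lossless networks

Now let $g=0$ and let $E^*$ be arbitrary. Assume that only static constant-power loads have non-real $\sigma_\nu$. As in [1], assume that dynamic loads are inductive, so $\sigma_\nu\ge0$ for them. Define $\alpha,\beta,q$ by
$$\alpha_iE^2+\beta_iE+q_i=k_iE(E-E_i^*)+\sum_{\nu\sim i}(\operatorname{Re}\sigma_\nu)E^{a_\nu}.$$
Assume that $\tilde M=L+[\alpha]$ is positive definite. By a Schur complement, this is hypothesis (i) of [1, Theorem III.3].

Summing the imaginary parts of (2) determines $\omega$. Hence the net active injections $p_i=-D_i\omega-\sum_{\nu\sim i}\operatorname{Im}\sigma_\nu$ are known. Each spanning tree supports exactly one flow with injections $p$. Let $\mathcal T$ be the convex hull of these *tree flows*.

For a vector $f$ of line flows, set
$$G_i(E,f;q)=\tilde M_{ii}E_i^2+\beta_iE_i+q_i-\sum_{l\sim i}\sqrt{b_{il}^2E_i^2E_l^2-f_{il}^2}.$$
Let $\hat q=q$ if $\beta\le0$, and $\hat q=\max(q,0)$ otherwise. A *witness* for $f$ is a vector $E>0$ with $b_{il}E_iE_l>|f_{il}|$ on every line and $G(E,f;\hat q)<0$.

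Let $\mathcal F$ be the set of $f$ that have a witness. It is open, and it is closed under decreasing the $|f_{il}|$. Deciding whether $f\in\mathcal F$ is a convex feasibility problem (Section 5).

Call an equilibrium *high-voltage* if both of the following hold:

- its angles can be chosen in $\mathbb R$ with $|\theta_i-\theta_l|<\pi/2$ on every line;
- $E$ is the greatest solution of $G(\cdot,f;q)=0$, where $f$ is the equilibrium's active flow.

**Theorem B.**

1. If $\mathcal T\subset\mathcal F$, there is exactly one high-voltage equilibrium, and it is stable for all time constants.
2. Suppose $\beta\le0$ or $q\ge0$. If any stable equilibrium exists, then $\mathcal T\cap\mathcal F\ne\emptyset$.

The set $\mathcal T$ is a single point if the network is radial or if $p=0$. In these cases, under the sign condition of part 2, the criterion is necessary and sufficient.

In general it suffices to check $\bar f\in\mathcal F$, where $\bar f_{il}$ is the largest absolute tree flow on line $\{i,l\}$. If $\beta\le0$, then $\mathcal F$ is convex, so each tree flow may instead be checked separately.

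**Corollary.** Suppose $E^\circ=-\tilde M^{-1}\beta>0$. Put
$$c^\circ_{il}=b_{il}E_i^\circ E_l^\circ,\qquad \tilde q_i=\max(q_i,0)+4\sum_{l\sim i}\bar f_{il}^2/c^\circ_{il}.$$
If $4\bar f<c^\circ$ and $4[E^\circ]^{-1}\tilde M^{-1}[E^\circ]^{-1}\tilde q<1$, then part 1 applies.

Without active loads, the model of [1] is the restriction of (1) to equal angles, and $E^\circ$ is its ZI solution. The corollary therefore replaces "sufficiently small" in both theorems of [1] by an explicit bound. For inductive constant-power loads that bound is the one in [2].

## 3. Two lemmas

Write $\mathcal E(z)=\sum_{\{i,l\}}b_{il}|z_i-z_l|^2$. For real $w$, write $w=w^h+w^0$, where $w^0$ vanishes on $\mathcal I$ and $Lw^h$ vanishes off $\mathcal I$. Put $h(w)=\mathcal E(w^h)^{1/2}$. Then $\mathcal E(w)=h(w)^2+\mathcal E(w^0)$.

**Lemma 1.** Let $w,\xi$ be real vectors, $z$ a complex vector, and $\mu\ge0$.

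1. $\|w\|^2\le X\,w^{\mathsf T}Mw$. In particular, $KX\ge1$.
2. For $i,l\in\mathcal I$, $|z_i-z_l|^2\le R\,\mathcal E(z)$ and $|w_i-w_l|\le\sqrt R\,h(w)$.
3. If $|z_i|\le\mu+|\xi_i|$ on $\mathcal I$, then $\|z\|\le\mu+\sqrt X\,\big(\mathcal E(z)+\sum k_i\xi_i^2\big)^{1/2}$.
4. If $|w_i|\le\mu$ on $\mathcal I$, then $\|w\|\le\mu+\sqrt{(X-1/K)\mathcal E(w^0)}$. Hence $\|w\|^2\le X(\mathcal E(w^0)+K\mu^2)$.

*Proof.* Parts 1 and 2 are Cauchy–Schwarz; for the last claim of part 2, apply it to $w^h$. For part 3, apply part 1 to $\max(|z|-\mu,0)$.

For part 4, the maximum principle gives $\|w^h\|\le\mu$. If $w^0\neq0$, apply part 1 to $|w^0|+c$ with $c=\mathcal E(w^0)/(K\|w^0\|)$. This gives $\|w^0\|^2\le(X-1/K)\mathcal E(w^0)$. The last claim follows by Cauchy–Schwarz. ∎

We linearise in $u=(x,y)=(\delta E/E,\delta\theta)$. Complex powers are regarded as vectors in $\mathbb R^2$ before we pass to complex eigenvalues. Call $u$ *centred* if $\sum D_iy_i=0$.

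For a dynamic load,
$$T_\nu\,\delta\dot Y_\nu=-E_i^2\delta Y_\nu-2\sigma_\nu x_i=-\delta S_\nu.$$
In a mode $e^{\lambda t}$ with $\operatorname{Re}\lambda\ge0$, this gives
$$\delta S_\nu=a_\nu(\lambda)\sigma_\nu x_i,\qquad a_\nu(\lambda)=\frac{2\lambda T_\nu}{\lambda T_\nu+E_i^2}.$$
The value $a_\nu(\infty)=2$ corresponds to frozen $Y_\nu$. For static loads put $a_\nu(\lambda)=a_\nu$. In all cases
$$|a_\nu(\lambda)-1|\le1. \tag{4}$$
Let $J(\lambda)$ be the Jacobian of $\Psi$, with each load's contribution replaced by $a_\nu(\lambda)\sigma_\nu E_i^{a_\nu}x_i$. Thus $J(0)$ is the Jacobian of $\Psi$ itself.

**Lemma 2.** Suppose $\operatorname{Re}u^*J(\lambda)u>0$ for every nonzero complex centred $u$, whenever $\operatorname{Re}\lambda\ge0$ or $\lambda=\infty$. Then the equilibrium is stable.

*Proof.* Vectors supported off $\mathcal I$ are centred. So the corresponding principal block of $J(\infty)$ is invertible, which is the index-one condition.

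An eigenvector modulo rotation with $\operatorname{Re}\lambda\ge0$ has a centred representative satisfying
$$J(\lambda)u+\lambda\big([\tau][E]x,[D]y\big)+c\,(0,D)=0$$
for some scalar $c$. Multiply by $u^*$. The last term vanishes, and taking real parts gives $u=0$. Then $(\lambda T_\nu+E_i^2)\delta Y_\nu=0$, so the whole eigenvector is zero, a contradiction. ∎

## 4. Proof of Theorem A

### 4.1 Identities without conductances

The conductances enter through the skew-Hermitian matrix $\mathrm jL_g$, so they disappear from real quadratic forms. A related cancellation is used in [11].

Call $V$ *normalised* if $\sum D_i/\bar V_i$ is real and positive. Then $\sum D_i\sin\theta_i/E_i=0$. Dividing (2) by $\bar V_i$ gives
$$\big((L+\mathrm jL_g)V\big)_i+\big(k_i(E_i-1)+\mathrm jD_i\omega/E_i\big)e^{\mathrm j\theta_i}+I_i=0,\qquad I_i=\sum_{\nu\sim i}\sigma_\nu E_i^{a_\nu-1}e^{\mathrm j\theta_i}.$$
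Multiply by $\bar V_i-1$, sum, and take real parts. For a normalised equilibrium the $\omega$ term cancels, leaving
$$U:=\mathcal E(V)+\sum k_i(E_i-1)(E_i-\cos\theta_i)=-\operatorname{Re}\sum(\bar V_i-1)I_i. \tag{5}$$
Put $\Pi=|\omega|\sum D_i/E_i$. Summing without a multiplier and taking imaginary parts gives
$$\Pi\,\min_{\mathcal I}\cos\theta_i\le\sum k_i|E_i-1|\,|\sin\theta_i|+\sum|\operatorname{Im}I_i|. \tag{6}$$

For real $(x,y)$, write $u=x+\mathrm jy$, $z_i=V_iu_i$, $\xi_i=E_ix_i$ and $\eta_i=E_iy_i$. Then
$$\delta N_i=\bar u_iN_i+\bar V_i\big((L+\mathrm jL_g)z\big)_i.$$
Substitute $N_i$ from (2). The terms of $J(\lambda)$ containing $\sigma_\nu$ then combine into the map $\operatorname{diag}(a_\nu(\lambda)-1,\,1)$ followed by multiplication by $\sigma_\nu E_i^{a_\nu}$. By (4), this $2\times2$ block has operator norm at most $|\sigma_\nu|E_i^{a_\nu}$.

The rest of $J(\lambda)$ is a real matrix. Its quadratic form consists of all but the last term of
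$$\Phi(u)=\mathcal E(z)+\sum k_i\Big(\xi_i^2+\frac{E_i-1}{E_i}\eta_i^2\Big)-2\omega\sum\frac{D_i\xi_i\eta_i}{E_i^2}-\sum_i\sum_{\nu\sim i}|\sigma_\nu|E_i^{a_\nu-2}|z_i|^2. \tag{7}$$
Splitting a complex centred vector into its real and imaginary parts shows that Lemma 2 applies, for all time constants, provided that
$$\Phi(u)>0\quad\text{for every nonzero real centred }(x,y). \tag{8}$$

**Lemma 3.** Let $\mathcal R$ be a compact set of voltage vectors with nonzero entries, on which $\sum D_i/\bar V_i\ne0$. Scale all loads by $t\in[0,1]$. Suppose that:

- for every $t$, each normalised equilibrium in $\mathcal R$ lies in the interior of $\mathcal R$ and satisfies (8);
- for $t=0$, there is exactly one such equilibrium.

Then there is exactly one for $t=1$, and it is stable.

*Proof.* Consider (2) together with $\operatorname{Im}\sum D_i/\bar V_i=0$, as a square system in $(V,\omega)$. Write the voltage part of a kernel vector of its Jacobian as a centred vector plus a rotation. As in Lemma 2, (8) forces the centred part to vanish. Then $\delta\omega=0$, and the normalisation removes the rotation.

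So the Jacobian is invertible. The compact solution set is therefore a finite covering of $[0,1]$, and the number of solutions does not depend on $t$. ∎

### 4.2 Case (a)

Take $\mathcal R=\{\|V-1\|\le\frac12\}$ and a normalised equilibrium in it. Put
$$V-1=v+\mathrm jw,\qquad d=\|V-1\|,\qquad \rho=1-d,\qquad m=\tfrac12-d,\qquad h=h(w).$$
Then $d\rho=\frac14-m^2$ and $\rho^2\ge2m$. Also $E_i\ge\operatorname{Re}V_i\ge\rho$ and $E_i\le1/\rho$, so $\sum|I_i|\le s/\rho$.

The stability margin tends to zero as $m\to0$. The proof shows that the harmful coupling terms tend to zero fast enough as well.

**Step 1: the voltage bound.** By the normalisation, a positive combination of the $w_i$, $i\in\mathcal I$, vanishes. Hence $|w_i|\le\sqrt R\,h$ on $\mathcal I$. Since $E_i\ge\operatorname{Re}V_i\ge\frac12$,
$$(E_i-1)(E_i-\cos\theta_i)=v_i^2+w_i^2-\frac{(1+E_i)w_i^2}{E_i(E_i+\operatorname{Re}V_i)}\ge v_i^2-2w_i^2.$$
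Using $KR\le1/9$, we get
$$U\ge v^{\mathsf T}Mv+\mathcal E(w^0)+\tfrac79h^2. \tag{9}$$
Lemma 1 gives $\|v\|^2\le Xv^{\mathsf T}Mv$ and $\|w\|^2\le X(\mathcal E(w^0)+h^2/9)$. Together with (5), this yields
$$d^2+\tfrac23Xh^2\le XU\le Xsd/\rho. \tag{10}$$
Hence $d(1-d)\le Xs<\frac14$. This gives $m>0$ and the stated voltage bound. With zero load it gives $V=1$ and $\omega=0$.

**Step 2: the inverter angles.** Put $\gamma=m/\rho^2\in(0,\frac12]$ and $\kappa=\max_{\mathcal I}|\tan\theta_i|$. Then $\kappa\le\sqrt R\,h/\rho$.

By (10), $\frac23Xh^2\le dm^2/\rho$. Also $11dm\le\rho$, because $11m^2-\frac92m+\frac12$ has negative discriminant. Therefore
$$\kappa^2KX\le\frac{Xh^2}{9\rho^2}\le\frac\gamma6\cdot\frac{dm}\rho\le\frac\gamma{64}. \tag{11}$$
As $KX\ge1$, we get $\kappa^2\le1/128$. So $1/\cos\theta_i\le1.004$ on $\mathcal I$.

**Step 3: the active current.** Let $A=\sum|\operatorname{Re}I_i|$ and $B=\sum|\operatorname{Im}I_i|$. The triangle inequality in $\mathbb R^2$ gives $A^2+B^2\le s^2/\rho^2$.

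Put $X'=X-\frac6{7K}>0$. Lemma 1(4) and Cauchy–Schwarz give
$$\|w\|^2\le\Big(X-\frac1K+\frac97R\Big)\Big(\mathcal E(w^0)+\frac79h^2\Big)\le X'\Big(\mathcal E(w^0)+\frac79h^2\Big).$$
By (9) and (5),
$$\|v\|^2/X+\|w\|^2/X'\le U\le A\|v\|+B\|w\|.$$
Another application of Cauchy–Schwarz yields
$$\frac{d^2}X\le U\le XA^2+X'B^2\le\frac{Xs^2}{\rho^2}-\frac{6B^2}{7K}. \tag{12}$$
Consequently
$$\frac{6X}{7K}B^2\le\frac{1/16-d^2\rho^2}{\rho^2}\le\frac{m^2}{2\rho^2}\le\frac m4,$$
so $B\sqrt{X/K}\le0.55\sqrt m$. By (6), $\Pi\le1.004\,(Kd\kappa+B)$. With (11) and $d\le\rho$, we obtain
$$\frac\Pi\rho\sqrt{\frac XK}\le1.004\Big(\frac18+0.55\Big)\sqrt\gamma\le\frac34\sqrt\gamma. \tag{13}$$

**Step 4: positivity of $\Phi$.** Let $u\ne0$ be centred. Write $z=z'+\mathrm jz''$ and put
$$Z^2=\|z'\|^2+\|z''\|^2,\qquad h_1=h(z''),\qquad \mu=\sqrt R\,h_1+2\kappa Z.$$
We have $\eta_i=\cos\theta_i\,(z_i''-z_i'\tan\theta_i)$ and $\sum D_i\eta_i/E_i=0$. So some convex combination of the $z_i''$, $i\in\mathcal I$, has modulus at most $\kappa Z$. By Lemma 1(2), $|z_i''|\le\sqrt R\,h_1+\kappa Z$ on $\mathcal I$. Hence both $|z_i''|$ and $|\eta_i|$ are at most $\mu$ there.

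The first two terms of (7) equal $z^*Mz-\sum k_i\eta_i^2/E_i$. Lemma 1(1) and 1(4) give
$$z^*Mz\ge Z^2/X+h_1^2-K\mu^2.$$
Also $\sum k_i\eta_i^2/E_i\le2K\mu^2$. Thus
$$\Phi\ge\Big(1-\frac{Xs}{\rho^2}\Big)\frac{Z^2}X+h_1^2-3K\mu^2-\frac{2\Pi Z\mu}\rho .$$
Here $1-Xs/\rho^2\ge(m+m^2)/\rho^2\ge\gamma$.

Put $W=Z\sqrt{\gamma/X}>0$. By (11), $\sqrt K\mu\le h_1/3+W/4$. Using (13),
$$\Phi\ge W^2+h_1^2-3\Big(\frac{h_1}3+\frac W4\Big)^2-\frac32W\Big(\frac{h_1}3+\frac W4\Big)=\frac7{16}W^2-Wh_1+\frac23h_1^2.$$
This is positive because $4\cdot\frac7{16}\cdot\frac23>1$.

All four steps hold for the scaled loads as well. Lemma 3 now proves case (a).

### 4.3 Case (b)

Put $\Delta=\Omega^2s$ and $\chi=R\sqrt K/\Omega$. Hypothesis (b) reads
$$4\Delta\,\big(1+5\sqrt R/\Omega+9\chi\big)<1. \tag{14}$$
In this subsection let
$$\Lambda^2=\mathcal E(V)+\sum k_i(E_i-1)^2,\qquad\delta=\sqrt X\Lambda,\qquad d=\Omega\Lambda,\qquad\vartheta=\frac{\sqrt R\,\Lambda}{1-\delta}=\frac{d-\delta}{1-\delta}.$$
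Take $\mathcal R=\{d\le2\Delta\}$. On this set $\delta,\vartheta\le d<\frac12$.

Since $\mathcal E(E)\le\mathcal E(V)$, Lemma 1(1) gives $\|E-1\|\le\delta$. We also have $E_iE_l|e^{\mathrm j\theta_i}-e^{\mathrm j\theta_l}|^2\le|V_i-V_l|^2$. So the inverter phases lie in a short arc whose chord is at most $\vartheta$. In particular, $\sum D_i/\bar V_i\ne0$.

If $V$ is normalised, this arc contains $1$. Then $|V_i-1|\le|E_i-1|+\vartheta$ on $\mathcal I$, and Lemma 1(3) gives $\|V-1\|\le\delta+\vartheta$.

**The a priori bound.** Convexity of $x\mapsto x/(1-x)$ gives $(\delta+\vartheta)/(1-\delta)\le d/(1-d)$. Also $\sum k_i|E_i-1|\le\sqrt K\Lambda$. For loads scaled by $t$, (5) therefore yields
$$\Lambda^2\le\frac{tsd}{1-d}+\frac12\sqrt K\Lambda\vartheta^2\le\frac{tsd}{1-d}+\frac{\sqrt KR\Lambda^3}{2(1-d)^2}.$$
If $d>0$, multiply by $\Omega^2(1-d)/d$ to get $d\le t\Delta+(1+\chi)d^2$. By (14), $(1+\chi)d<\frac12$.

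So either $d=0$ or $d<2t\Delta$. This gives interiority, uniqueness at $t=0$, and the voltage bound.

**Positivity of $\Phi$.** For centred $u$, put
$$n^2=\mathcal E(z)+\sum k_i\xi_i^2,\qquad Z=\|z\|,\qquad \mu=\max_{\mathcal I}|\eta_i|.$$
Lemma 1(3) gives $Z\le\mu+\sqrt X\,n$. A positive combination of the numbers $\eta_i=\operatorname{Im}(e^{-\mathrm j\theta_i}z_i)$, $i\in\mathcal I$, vanishes. So Lemma 1(2) gives $\mu\le\sqrt R\,n+\vartheta Z$.

Solving these two inequalities,
$$\frac Z{1-\delta}\le\frac{\Omega n}{1-d}\le2\Omega n,\qquad\mu\le\frac{\sqrt R\,n}{1-d}\le2\sqrt R\,n.$$
In particular, $n>0$ when $u\ne0$.

On $\mathcal I$ we have $\cos\theta_i\ge\frac78$ and $|\sin\theta_i|\le2\sqrt R\Lambda$. So (6) gives $\Pi\le\frac{16}7(\sqrt{KR}\,\Lambda^2+s)$.

Using $d\le2\Delta$ and $d^2\le\Delta$, the three terms of $\Phi-n^2$ are bounded in modulus, in order, by
$$2\sqrt K\Lambda\mu^2\le16\chi\Delta n^2,\qquad \frac{2\Pi Z\mu}{1-\delta}\le\frac{128}7\Big(\chi+\frac{\sqrt R}\Omega\Big)\Delta n^2,\qquad\frac{sZ^2}{(1-\delta)^2}\le4\Delta n^2.$$
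These bounds add up to $4\Delta\big(1+\frac{32}7\sqrt R/\Omega+\frac{60}7\chi\big)n^2$, which is less than $n^2$ by (14). Lemma 3 proves case (b).

### 4.4 Power sharing and sharpness

By (2), inverter $i$ supplies active power $-D_i\omega$. For reactive power and $i,l\in\mathcal I$,
$$|Q_i/k_i-Q_l/k_l|=|E_i-E_l|\,|1-E_i-E_l|\le2\sqrt{R\,\mathcal E(V)}.$$
In case (a), (9) and (12) give $\mathcal E(V)\le\frac97U\le\frac{36}7Xs^2$. In case (b), $\mathcal E(V)\le\Lambda^2\le4\Omega^2s^2$. In both cases $\sqrt{\mathcal E(V)}\le\frac52\Omega s$. Averaging over $l$ with weights $k_l/K$ gives (3).

For the converse, take $g=0$. Place one static constant-power load $\sigma=s$ at a bus $i$ with $(M^{-1})_{ii}=X$. Since cosines are at most $1$, every equilibrium satisfies
$$M(E-1)\le-(s/E_i)e_i.$$
As $M^{-1}\ge0$ entrywise, $Xs\le E_i(1-E_i)\le\frac14$.

So there is no equilibrium if $4Xs>1$. There is no stable one if $4Xs=1$, because it would persist for slightly larger $s$. This completes the proof of Theorem A. ∎

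**Example: large gains.** Join two inverters by a line with $b=1$ and large conductance $g$. Take $k_1=k_2=D_2=g^2$ and $D_1=1$, and place a constant active load $s$ at bus 1.

Let $\theta=\theta_2-\theta_1\in[-\pi,\pi]$. After division by $E_i$, the reactive equations are linear in $E$. They give $E_i=1+O(1/g)$ and
$$(g^2+1+\cos\theta)(E_2-E_1)=g(E_1+E_2)\sin\theta.$$
The active equation at bus 2 gives $\omega=O(1/g)$. For large $g$, the one at bus 1 gives
$$s+\omega=gE_1(E_2-E_1)+E_1E_2\sin\theta-gE_1E_2(1-\cos\theta)\le4|\theta|-\frac{g\theta^2}6\le\frac{24}g.$$
So equilibria require $s=O(K^{-1/2})$, although $1/(4X)\ge K/8$. Condition (b) certifies loads of order $K^{-1/2}$ here. Thus (b) is sharp up to a constant on this family, and the gain restriction in (a) cannot be dropped.

## 5. Proof of Theorem B

The greatest-subsolution argument below follows [8]. The completion of squares in (15) is of the kind used in [9].

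We use two convexity facts. Both hold because $\sqrt{a^2-c^2}$ is concave on $\{a\ge|c|\}$, increasing in $a$ and decreasing in $|c|$.

- **(C1)** If $\beta\le0$, then $G_i$ is jointly convex in the variables $(E_l^2)_l$ and $f$. Hence $\mathcal F$ is convex.
- **(C2)** If $\hat q\ge0$, then $G_i(E,f;\hat q)/E_i$ is convex in $E$ for fixed $f$, whatever the signs of $\beta$.

In either set of variables, the domain $b_{il}E_iE_l\ge|f_{il}|$ is convex.

We also use standard facts about M-matrices. Suppose a matrix has nonpositive off-diagonal entries and maps some nonnegative vector to a strictly positive one. Then that vector is strictly positive, and the matrix is a nonsingular M-matrix. Its inverse is nonnegative, and if it is symmetric it is positive definite.

**Lemma 4.** For $f\in\mathcal F$, the equation $G(\cdot,f;q)=0$ has a greatest solution $E(f)$. It is smooth in $f$ and exceeds every witness. The symmetric matrix $H=(E_l\,\partial G_i/\partial E_l)_{il}$ is positive definite there.

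*Proof.* Let $\underline E$ be a witness. Let $\Sigma$ be the set of $E>0$ in the domain with $G(E,f;q)\le0$. It has three properties.

- It contains $\underline E$.
- It is bounded, because $\sum G_i\ge E^{\mathsf T}\tilde ME+\beta^{\mathsf T}E+\sum q_i$.
- It is closed under entrywise maxima, because $G_i$ is nonincreasing in $E_l$ for $l\ne i$.

So a maximiser $\overline E$ of $\sum E_i$ on the compact set $\Sigma\cap\{E\ge\underline E\}$ is the greatest element of $\Sigma$. If $G_i(\overline E,f;q)<0$, we could raise $\overline E_i$ slightly and stay in $\Sigma$. Hence $\overline E$ is the greatest solution.

Now let $E\ge\underline E$ be any solution, and define
$$G^\sharp_i(E')=G_i(E',f;\hat q)-(\hat q_i-q_i)E_i'/E_i.$$
Then $G^\sharp(E)=0$, $G^\sharp(\underline E)<0$ and $G^\sharp(\overline E)\le0$.

If $\beta\le0$, consider the functions $G_i^\sharp$ in the variables $\zeta_l=E_l'^2$. Otherwise consider $G_i^\sharp/E_i'$ in the variables $\zeta_l=E_l'$. These functions are convex, by (C1) or (C2).

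Let $\Gamma$ be their Jacobian at $E$, which has nonpositive off-diagonal entries. Let $\underline\zeta\le\zeta\le\overline\zeta$ correspond to $\underline E\le E\le\overline E$. Convexity gives
$$\Gamma(\zeta-\underline\zeta)>0,\qquad\Gamma(\overline\zeta-\zeta)\le0.$$
The first inequality shows that $\Gamma$ is a nonsingular M-matrix and that $E>\underline E$. The second then gives $E=\overline E$.

The symmetric matrix $H-[\hat q-q]$ is obtained from $\Gamma$ by positive row and column scalings. So it is positive definite, and hence so is $H$.

Finally, $\underline E$ remains a witness for nearby $f$. The branch given by the implicit function theorem stays above $\underline E$, so it equals $E(f)$. ∎

For each oriented line $e=(i,l)$, take an angle $\theta_e\in(-\frac\pi2,\frac\pi2)$ and put
$$f_e=b_eE_iE_l\sin\theta_e,\qquad c_e=b_eE_iE_l\cos\theta_e>0.$$
Vary $E$ and the $\theta_e$ independently, with $x=\delta E/E$. Then
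$$\delta f_e=f_e(x_i+x_l)+c_e\,\delta\theta_e,\qquad \delta G_i=(Hx)_i+\sum_{e\ni i}\frac{f_e\,\delta f_e}{c_e}.$$
Therefore
$$\sum_ix_i\,\delta G_i+\sum_e\delta\theta_e\,\delta f_e=x^{\mathsf T}Hx+\sum_e\frac{(\delta f_e)^2}{c_e}. \tag{15}$$

We also need one fact about flows: a flow with injections $p$ and no directed cycle lies in $\mathcal T$. Indeed, the flows with injections $p$ that use only the same directed lines form a bounded polyhedron. Its vertices are supported on forests, so they are tree flows.

**Existence.** Assume $\mathcal T\subset\mathcal F$. For $f\in\mathcal T$ put
$$\Theta_e(f)=\arcsin\frac{f_e}{b_eE_i(f)E_l(f)},\qquad r_e(f)=\frac{\Theta_e(f)}{f_e}>0,$$
extended continuously to $f_e=0$.

By Kirchhoff's theorem, the electrical flow with resistances $r$ and injections $p$ is a weighted average of the tree flows. The weight of a tree is the product of $1/r_e$ over its lines. So sending $f$ to the electrical flow for $r(f)$ maps $\mathcal T$ continuously into itself.

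Brouwer's theorem gives a fixed point $f$. Ohm's law then gives real numbers $\theta_i$ with $\theta_i-\theta_l=r_ef_e=\Theta_e(f)$. Thus $(E(f),\theta)$ is a high-voltage equilibrium.

**Uniqueness.** In a high-voltage equilibrium, active power flows from larger to smaller $\theta$. So its flow has no directed cycle and lies in $\mathcal T$.

Let $f,f'$ be the flows of two such equilibria. Then $f-f'$ is a circulation, while $\Theta(f)-\Theta(f')$ is a vector of potential differences. Their inner product is therefore zero.

Apply (15) along the segment from $f'$ to $f$, with voltages $E(\cdot)$ and angles $\Theta(\cdot)$, so that $\delta G=0$. Integrating shows that the same inner product is positive unless $f=f'$.

**Stability.** With $\delta\theta_e=y_i-y_l$, the left side of (15) is $u^{\mathsf T}J(0)u$. It is positive unless $x=0$ and $y$ is constant. Hence it is positive on nonzero centred vectors.

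The matrix $J(\lambda)-J(0)$ is diagonal. Its entries are sums of terms $a_\nu(\lambda)\sigma_\nu$ over dynamic loads, and these have nonnegative real part by (4). Lemma 2 completes part 1.

**Necessity.** Under the hypothesis of part 2, $\hat q=q$. A stable equilibrium persists when a small inductive constant-power load $\varepsilon>0$ is added at every bus. Let $E$ and $f$ be the voltages and flows of the perturbed equilibrium.

Since $\cos\le|\cos|$, we have $G(E,f;q)\le-\varepsilon$. Scaling $E$ up slightly gives a witness, so $f\in\mathcal F$. Cancelling directed cycles does not increase any $|f_e|$, and it produces a flow in $\mathcal T\cap\mathcal F$. ∎

**Proof of the corollary.** For small $\varepsilon>0$, the vector
$$E=E^\circ-2\tilde M^{-1}[E^\circ]^{-1}(\tilde q+\varepsilon\mathbf 1)$$
satisfies $E\ge E^\circ/2$. Hence $b_{il}E_iE_l\ge c^\circ_{il}/4>\bar f_{il}$. Using $a-\sqrt{a^2-c^2}\le c^2/a$, we obtain
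$$G_i(E,\bar f;\hat q)\le E_i\big(\tilde M(E-E^\circ)\big)_i+\tilde q_i\le-\varepsilon .$$
So $\bar f\in\mathcal F$, and therefore $\mathcal T\subset\mathcal F$. ∎

## 6. Scope

Stability here is local. As in [1], the model has quasi-static lines and first-order controllers, with no separate measurement filters or inner control loops.

The threshold in Theorem A(a) is exact for the worst case over load placements and conductances; a particular placement may tolerate more load. The constant $1/9$ is not claimed to be optimal. When active power has to cross cycles, a gap remains between the two conditions of Theorem B.
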